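\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ainv}{\mathcal A^{\mathrm{inv}}(k,\rho_D)}

\begin{document}

\title[The Isomorphism for General Discriminant Forms]{The Isomorphism between Scalar-Valued and Vector-Valued Modular Forms for General Discriminant Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F27, 11F11, 11F37}
\keywords{Weil representation, discriminant form, component sum, plus space, weakly holomorphic.}

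\begin{abstract}
We study the map that sends a modular form for the Weil representation of a discriminant form to the sum of its components. We determine its image for every discriminant form, of any level and signature. We also list all discriminant forms for which it is injective on the forms invariant under the automorphism group. Together these results say exactly when the invariant forms correspond to the scalar-valued forms with an $\epsilon$-condition. As an example, we treat all orders in quadratic fields.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Modular forms for the Weil representation of a discriminant form $D$ are the input of Borcherds's theory of automorphic products \cite{Bo}, but scalar-valued forms are easier to construct and to compute with. If $D$ has level $N$, the two kinds are linked by the component sum $\phi(F)=\sum_{x\in D}F_x(N\tau)$, a modular form for $\Gamma_0(N)$. Its $n$-th Fourier coefficient vanishes unless $n/N$ is the norm of an element of $D$, and we call this the $\epsilon$-condition. One asks whether $\phi$ identifies the $\Aut(D)$-invariant forms with the scalar-valued forms that satisfy the $\epsilon$-condition.

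The first results of this kind concern Jacobi forms of index one or of prime index \cite[\S5]{EZ}, and discriminant forms of odd prime order \cite{BB}. Zhang proved the isomorphism for the norm form of a real quadratic field \cite{Z1}, and then for a class of forms whose order is the conductor of a quadratic character \cite{Z2}. In \cite{Z3} he treated half-integral weight and added an Atkin--Lehner condition at components of type $(\Z/p\Z)^2$. In all these theorems $\Aut(D)$ is transitive on the elements of each norm. So $D$ is anisotropic, and $N$ is divisible neither by $16$ nor by the square of an odd prime. It is remarked in \cite{Z3} that injectivity can hold without transitivity, and indeed Scheithauer \cite{S2} proved it for square-free $N$. For other $D$, the lift in the opposite direction was studied on newforms by Schwagenscheidt and V\"olz \cite{SV} and made explicit by Str\"omberg \cite{St2}. Twisted component sums for $|D|=p,2p$ appear in \cite{SW}.

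In this paper we answer the question for all $D$. The image of $\phi$ is cut out by the $\epsilon$-condition and one explicit relation at each \emph{exceptional} prime (Theorem \ref{Image}). A prime $p$ is exceptional if the isotropic elements of the $p$-component $D_p$ form a subgroup $H$ and $H^\perp/H$ is the anisotropic plane of level $p$ or $2^{+3}_{\pm3}$. Moreover, $\phi$ is injective on invariant forms if and only if every $D_p$ belongs to an explicit list (Proposition \ref{List}). The list has three entries for odd $p$. For $p=2$ it consists of several infinite families and finitely many further forms, of exponent at most $64$. Our main result, Theorem \ref{Main}, combines the two statements.

The image is found by decomposing the representation induced from $\Gamma_0(N)$. For odd $p$ such decompositions are known from branching rules \cite{Ne}; we give an argument that includes $p=2$ and odd signature. For injectivity we use reduction along isotropic subgroups, a standard device (see \cite{Sk,Mu}; the cyclic Weil representations are decomposed in this way in \cite{Sk}). We also use a variant of Kneser's form of Witt's theorem \cite[\S4]{Kn}.

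The paper is arranged as follows. Sections 1 and 2 fix the notation on the scalar-valued and the vector-valued side. Section 3 determines the image of $\phi$. Section 4 contains the classification and the isomorphism theorem. Section 5 works out the case of quadratic orders.

\section{Scalar-Valued Modular Forms}

\noindent
Let $G=\mathrm{Mp}_2(\Z)$, with its standard generators $S$ and $T$, and put $U=STS^{-1}$. By $\Gamma_0(N)$ and $\Gamma(N)$ we mean the preimages in $G$ of the usual groups. We write $e(x)=e^{2\pi ix}$, and $N_p$ for the $p$-part of $N$. The weight $k\in\frac12\Z$ is fixed and is omitted from the slash operator.

Let $\chi$ be a character of $\Gamma_0(N)$ of finite order. We denote by $A(N,k,\chi)$ the space of weakly holomorphic forms $g$ of weight $k$ with $g|M=\chi(M)g$ for $M\in\Gamma_0(N)$. The map $g\mapsto(g|S)(N\tau)$ is a multiple of the Fricke involution. It is a bijection onto $A(N,k,\chi')$, where $\chi'$ is the conjugate of $\chi$ under that involution.

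For $f=\sum_na(n)e(n\tau)$, a prime $p\mid N$ and a set $C\subset\Q_p/\Z_p$, put
\[f_{p,C}=\sum_{n:\ n/N+\Z_p\in C}a(n)e(n\tau/N).\]

Let $W$ be a finite-dimensional unitary representation of $G$ with finite image. We denote by $\mathcal A(k,W)$ the space of weakly holomorphic $W$-valued forms $\Phi$ with $\Phi|M=M\Phi$ for all $M\in G$. Inner products are linear in the first variable, so
\begin{equation}\label{slash}
\langle\Phi,u\rangle|M=\langle\Phi,M^{-1}u\rangle\qquad(u\in W).
\end{equation}
In particular, the vectors $u$ with $\langle\Phi,u\rangle=0$ form a subrepresentation.

\begin{Lem}\label{Induced}
(1) Let $I$ be the representation of $G$ induced from $\chi$, with its standard unit generator $v$. Then $\Phi\mapsto\langle\Phi,v\rangle$ is an isomorphism from $\mathcal A(k,I)$ onto $A(N,k,\chi)$.

(2) If $W\neq0$ and $S^2$ acts on $W$ as $i^{-2k}$, then $\mathcal A(k,W)\neq0$.
\end{Lem}
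\begin{proof}
The inverse map in (1) is $g\mapsto\sum_{M\in\Gamma_0(N)\backslash G}(g|M)M^{-1}v$. For (2), take $u\ne0$ and $t<0$ with $Tu=e(t)u$. The Poincar\'e series of weight $k+12j>2$ attached to $e(t\tau)u$ has a pole at $\infty$, so it is nonzero. Divide it by $\Delta^j$.
\end{proof}

\section{Modular Forms for the Weil Representations}

\noindent
Let $D$ be a discriminant form with quadratic form $q$, bilinear form $(\cdot,\cdot)$, level $N$ and signature $\sigma$. We call $q(x)$ the norm of $x$, and we put
\[\g(D)=\sum_{x\in D}e(q(x))=e(\sigma/8)\sqrt{|D|}.\]
The Weil representation $\rho_D$ on $\C[D]$ is given by
\[Te_x=e(q(x))e_x,\qquad Se_x=\g(D)^{-1}\sum_{y\in D}e(-(x,y))e_y .\]
It commutes with $\Aut(D)$, and it is the tensor product of the Weil representations of the $p$-components $D_p$.

We use the following standard facts \cite{S1,St1}. The group $\Gamma_0(N)$ acts on $e_0$ by a character $\chi_D$. If $\sigma$ is even, then $\Gamma(N)$ acts trivially and $\chi_D=\chi_D'$ is a quadratic Dirichlet character. If $\sigma$ is odd, then $\Gamma(N)$ acts by $\pm1$ and $S^4$ acts by $-1$. For odd $p$ the signature of $D_p$ is even. Hence for $M\in G$ and $p\mid N$ there is an element $M^{(p)}\in G$, congruent to $M$ modulo $N_p$ and to $1$ modulo $N/N_p$, which acts as $M$ on $\C[D_p]$ and trivially on the other factors.

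We assume throughout that $2k\equiv\sigma\pmod4$, since otherwise all invariant forms vanish. Let $\Ainv$ be the $\Aut(D)$-invariant part of $\mathcal A(k,\rho_D)$. Define
\[\phi:\mathcal A(k,\rho_D)\to A(N,k,\chi_D'),\qquad \phi(F)=\sum_{x\in D}F_x(N\tau)=\g(D)(F_0|S)(N\tau).\]
Up to a constant this is the map of \cite{Z1}. For $t\in\frac1N\Z/\Z$, let $r(t)$ be the number of elements of norm $t$, and let $u_t=\sum_{q(x)=t}e_x$. Let $V(D)$ be the subrepresentation generated by $e_0$. It consists of $\Aut(D)$-invariant vectors. It contains each $u_t$, because $u_t$ is a multiple of a $T$-eigencomponent of $Se_0$.

If $H$ is an isotropic subgroup, then $D_H=H^\perp/H$ is a discriminant form of signature $\sigma$. The map $\pr_H:\C[D]\to\C[D_H]$ that sends $e_x$ to $e_{x+H}$ for $x\in H^\perp$, and to $0$ otherwise, commutes with $G$ (see \cite{Mu}). If $H$ is maximal, then $D_H$ is anisotropic, and we call it the \emph{anisotropic kernel} of $D$.

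We now fix notation for $p$-groups; see \cite[Chapter 15]{CS} for the background. Let $X$ be a unimodular $\Z_p$-lattice with bilinear form $x\cdot y$, and let $n$ be a power of $p$. We denote by $X_n$ the group $X/nX$ with $q(x)=x\cdot x/2n\in\Q_p/\Z_p$. The diagonal lattice with unit entries $a_1,\dots,a_r$ is written $[a_1,\dots,a_r]$. We denote by $E$ the ring of integers of the unramified quadratic extension of $\Q_p$, with $x\cdot x=2\mathrm N(x)$. The form $E_p$ has level $p$ and trivial character, and $\g(E_p)=-p$.

We call a lattice $Y$ \emph{anisotropic} if $Y_p$ is anisotropic. These lattices are $0$, $[a]$, $E$, and for $p=2$ also $[a,a']$ and $[a,a',a'']$ with all entries congruent modulo $4$. The anisotropic discriminant forms of $p$-power order are the $Y_p$, and for $p=2$ also $[a]_4$ and $[c]_2\oplus[a]_4$. By inspection, such a form $K$ satisfies $q(K)+\frac1p=q(K)$ if and only if
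\begin{equation}\label{exc}
K\cong E_p\qquad\text{or}\qquad p=2,\quad K\cong[a,a,a]_2 .
\end{equation}

We call $p$ \emph{exceptional} for $D$ if the isotropic elements of $D_p$ form a subgroup and the anisotropic kernel $K$ of $D_p$ is as in \eqref{exc}. Put
\[A^\epsilon(N,k,\chi_D')=\Big\{\sum_na(n)e(n\tau)\in A(N,k,\chi_D')\ :\ a(n)=0\text{ if }n/N\notin q(D)\Big\}.\]
Let $A^D(N,k,\chi_D')$ be the subspace of those $f\in A^\epsilon(N,k,\chi_D')$ which satisfy
\begin{equation}\label{AL}
f_{p,q(K)}=\g(K)\,f_{p,\{0\}}\big|S^{(p)}
\end{equation}
at every exceptional prime $p$. For $D=E_p$, this is the familiar Atkin--Lehner relation $f|W(p)=-p^{1-k/2}f|U(p)$.

\section{The Image of the Component Sum}

\noindent
Let $I$ be induced from the character $\chi_D$ of $\Gamma_0(N)$, and let $\pi:I\to\C[D]$ be the $G$-map with $\pi v=e_0$. Its image is $V(D)$. An element of $\Gamma(N)$ that acts trivially on $\C[D]$, such as $T^N$, also acts trivially on $I$. Write
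\[w=\overline{\g(D)}\,S^{-1}v=\sum_{t\in\frac1N\Z/\Z}w_t,\qquad Tw_t=e(t)w_t .\]
Then $\pi w_t=u_t$. The vectors $T^jS^{-1}v$, $j\bmod N$, are orthonormal, so $\|w_t\|^2=|D|/N$.

Assume for the moment that $D\neq0$ is a $p$-group. Let $K$ and $K'$ be the anisotropic kernels of $D$ and of $K\oplus E_p$, and put
\[h=\sqrt{|D|/|K|},\qquad h'=\sqrt{|D|/|K'|}.\]
Then $\g(D)=h\g(K)=-h'\g(K')$, and $h$ is the order of a maximal isotropic subgroup of $D$.

\begin{Prop}\label{Local}
There are a partition of $\frac1N\Z/\Z$ into sets $C_0\ni0,C_1,\dots,C_s$, each stable under adding $1/p$, and a decomposition
\[I=J\oplus J'\oplus I_1\oplus\dots\oplus I_s\]
into pairwise non-isomorphic irreducible representations, with the following properties.

(1) We have $w_t\in J\oplus J'$ for $t\in C_0$, and $w_t\in I_i$ for $t\in C_i$, $i\geq1$. The component of $w_t$ in $J$ is nonzero if and only if $t\in q(K)$, and that in $J'$ is nonzero if and only if $t\in q(K')$.

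(2) We have $w_0=hv_J-h'v_{J'}$, where $v_J$ and $v_{J'}$ are the components of $v$.

(3) The operator $\frac{|D|}N\pi^*\pi$ acts as $r(0)+h'$ on $J$, as $r(0)-h$ on $J'$, and as $r(t)$ on $I_i$ for any $t\in C_i$.
\end{Prop}
\begin{proof}
The first column identifies $G/\Gamma_0(N)$ with $\mathbb P^1(\Z/N\Z)$. So $I$ has the orthonormal basis
\begin{equation}\label{basis}
T^jS^{-1}v\quad(j\bmod N),\qquad U^{pj}v\quad(j\bmod N/p).
\end{equation}
The second family spans the representation $B$ of $\Gamma_0(p)$ induced from $\chi_D$. On $B$ the element $U^p$ has the simple eigenvalues $e(pt)$, with eigenvectors $S\sum_{j\bmod p}w_{t+j/p}$. Hence $B$ is a sum of pairwise non-isomorphic irreducible representations $B_0,\dots,B_s$, each spanned by some of these eigenvectors. This defines the partition. Let $I_i$ be induced from $B_i$. Then $I=I_0\oplus\dots\oplus I_s$, and taking $T$-eigencomponents shows that $w_t\in I_i$ for $t\in C_i$.

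By Frobenius reciprocity, $\dim\operatorname{End}_G(I)$ is the dimension of the $\chi_D$-eigenspace of $\Gamma_0(N)$ in $I$. The part of this eigenspace in $B$ has dimension $s+1$. In $B^\perp$ the $T$-fixed vectors are the multiples of $w_0$. Therefore
\begin{equation}\label{End}
\dim\operatorname{End}_G(I)\leq s+2 .
\end{equation}

The characters $\chi_K$ and $\chi_{K'}$ agree with $\chi_D$ on $\Gamma_0(N)$. So there are $G$-maps $\pi_K:I\to V(K)$ and $\pi_{K'}:I\to V(K')$ that send $v$ to $e_0$. The projection of $e_0$ to a nonzero subrepresentation of $V(K)$ is nonzero and fixed by $T$. As $K$ is anisotropic, it is a multiple of $e_0$. Thus $V(K)$ is irreducible, and so is $V(K')$. An isomorphism between them would be a multiple of an isometry and would preserve the line of $e_0$. This is impossible, because $\langle Se_0,e_0\rangle$ equals $\g(K)^{-1}$ in one and $\g(K')^{-1}$ in the other.

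We have $\pi_Kw_0=he_0$ and $\pi_{K'}w_0=-h'e_0$. So $I_0$ contains copies $J$ and $J'$ of $V(K)$ and $V(K')$. Now \eqref{End} forces $I_0=J\oplus J'$, and it shows that $J,J',I_1,\dots,I_s$ are irreducible and pairwise non-isomorphic. Applying $\pi_K$ and $\pi_{K'}$ gives (2) and the rest of (1).

The operator in (3) is a scalar on each summand. Its value on $I_i$ follows from $\|\pi w_t\|^2=r(t)$. Let $\mu$ and $\mu'$ be its values on $J$ and $J'$. From (2), $\langle w_0,v\rangle=0$ and $\|w_0\|^2=|D|/N$, we get
\[h\|v_J\|^2=h'\|v_{J'}\|^2=\frac{|D|}{N(h+h')}.\]
The equations $\langle\pi w_0,\pi v\rangle=1$ and $\|\pi w_0\|^2=r(0)$ now read
\[\mu-\mu'=h+h',\qquad h\mu+h'\mu'=(h+h')r(0).\]
Solving them gives (3).
\end{proof}

\begin{Cor}\label{Kernel}
Let $R$ be the subrepresentation generated by the $w_t$ with $t\notin q(D)$. If $p$ is not exceptional, then $\ker\pi=R$. If $p$ is exceptional, then $\ker\pi=R\oplus J'$, and $J'$ is generated by
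\[w'=\sum_{t\in q(K)}w_t-\overline{\g(K)}\,S^{-1}w_0 .\]
\end{Cor}
\begin{proof}
Clearly $R\subset\ker\pi$. By Proposition \ref{Local}(3), $\pi$ does not kill $J$, and each $I_i$, $i\geq1$, that it kills lies in $R$. It kills $J'$ if and only if $r(0)=h$, that is, if and only if the isotropic elements form a subgroup. We may assume that this is the case.

By Proposition \ref{Local}(1), $C_0=q(K)\cup q(K')$. This set is stable under adding $1/p$, and $q(K')\subset q(K)+\frac1p\Z$. So $C_0=q(K)$ if and only if \eqref{exc} holds. If there is a $t\in C_0\setminus q(K)$, then $w_t\in J'$, hence $u_t=0$ and $J'\subset R$. If $C_0=q(K)$, then $C_0\subset q(D)$ and $R$ is orthogonal to $J'$. In that case $w'\in J\oplus J'$, and
\[\pi_Kw'=0,\qquad\pi_{K'}w'=-h'\Big(1+\frac{h'}h\Big)\sum_{x\in K'}e_x\neq0 .\qedhere\]
\end{proof}

Now let $D$ be arbitrary. By Lemma \ref{Induced}(1) and \eqref{slash}, for each $f\in A(N,k,\chi_D')$ there is a unique $\Phi_f\in\mathcal A(k,I)$ with $\langle\Phi_f,w\rangle=f(\tau/N)$. If $\Phi_f$ takes values in $(\ker\pi)^\perp$, we define
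\[\psi(f)=\pi(\pi^*\pi)^{-1}\Phi_f\in\mathcal A(k,V(D)).\]
Here $\pi\Phi_f$ is the usual lift from $\Gamma_0(N)$. The map $\psi$ divides its constituents by the eigenvalues of $\pi^*\pi$, which are products of the local eigenvalues found above.

\begin{Thm}\label{Image}
For every discriminant form $D$,
\[\phi(\mathcal A(k,\rho_D))=\phi(\Ainv)=A^D(N,k,\chi_D').\]
The maps $\phi$ and $\psi$ are inverse isomorphisms between $\mathcal A(k,V(D))$ and this space, and they preserve holomorphic forms and cusp forms. The space equals $A^\epsilon(N,k,\chi_D')$ if and only if no prime is exceptional.
\end{Thm}
\begin{proof}
Since $\pi w=\sum_xe_x$, we have $\Phi_{\phi(F)}=\pi^*F$. The map $\pi^*$ kills $V(D)^\perp$ and maps $V(D)$ isomorphically onto $(\ker\pi)^\perp$. So $f$ lies in the image of $\phi$ if and only if $\Phi_f$ is orthogonal to $\ker\pi$, and then $\psi(f)$ is its only preimage in $\mathcal A(k,V(D))$. The components of $\Phi_f$ are, up to rescaling, the expansions of $f$ at the cusps. This gives the statement on holomorphic forms and cusp forms.

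By the Chinese remainder theorem, $I$, $\pi$ and $w$ are the tensor products of the corresponding objects for the $D_p$, and the elements $M^{(p)}$ act on one factor at a time. So $\ker\pi$ is generated by the tensors whose $p$-th factor is one of the generators in Corollary \ref{Kernel} and whose other factors are the local vectors $w$. If the $p$-th factor is $w_t$, the inner product of $\Phi_f$ with this tensor is $f_{p,\{t\}}$. If it is $w'$, the inner product is the difference of the two sides of \eqref{AL}, by \eqref{slash}. An element of $\Q/\Z$ lies in $q(D)$ if and only if its $p$-part lies in $q(D_p)$ for all $p$. Hence the image is $A^D(N,k,\chi_D')$.

Finally let $p$ be exceptional. Consider the tensor product of $J'$ at $p$ and of $J$ at all other primes. It lies in $\ker\pi$ and is orthogonal to every $w_t$ with $t\notin q(D)$. By Lemma \ref{Induced}(2), some nonzero $\Phi_f$ takes values in it. This $f$ satisfies the $\epsilon$-condition but is not in the image.
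\end{proof}

\section{The Isomorphism Theorem}

\noindent
It remains to decide when $V(D)$ contains all invariant vectors. Until Theorem \ref{Main}, $D$ is a $p$-group with a Jordan decomposition
\[D=\bigoplus_{j=1}^b(L_j)_{p^j},\qquad L_b\neq0,\]
and $x_j$ denotes the $j$-th component of $x\in D$. Let a group $O$ act on $D$ by automorphisms. We call $(D,O)$ \emph{good} if $\C[D]^O=V(D)$, and we call $x$ \emph{rigid} if its orbit contains all elements of norm $q(x)$. Both properties persist when $O$ is enlarged. If $O$ is not mentioned, it is $\Aut(D)$.

For $p=2$, a vector $\kappa$ of a unimodular lattice is \emph{characteristic} if $\kappa\cdot x\equiv x\cdot x\pmod2$ for all $x$. It is unique modulo $2$. We choose one, $\kappa_j$, in each $L_j$, with $\kappa_j=0$ if $L_j$ is even. A vector is \emph{ordinary} if it is primitive and, when $p=2$, not characteristic.

For $p=2$ we use Hensel's lemma in the following form. Let $x$ be primitive, and let $y$ run through the class of $x$ modulo $2$. Then $y\cdot y$ takes all values congruent to $x\cdot x$ modulo $8$, and all values congruent to $x\cdot x$ modulo $4$ if $x$ is ordinary. We also need the relation
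\begin{equation}\label{fusion}
[c]_n\oplus[a]_{2n}\cong[c+2a]_n\oplus[a+2c]_{2n}\qquad(n=2,4),
\end{equation}
obtained by replacing the generators $\beta,\alpha$ by $a\beta-2c\alpha,\ \alpha+\beta$.

Let $P_n$ be the subgroup $\{x\in D:nx=0,\ nq(x)=0\}$. We call $x$ \emph{regular} if $x\notin P_p^\perp$. The subgroup $P_p^\perp$ is $pD$ for odd $p$, and $2D\cup(\kappa_1+2D)$ for $p=2$.

\begin{Lem}\label{Nec}
Let $(D,O)$ be good and let $H$ be an $O$-stable isotropic subgroup.

(1) The pair $(D_H,O)$ is good.

(2) No element outside $H^\perp$ has the same norm as an element of $H^\perp$.

(3) Regular elements of $D_H$ with the same norm are conjugate under $O$.
\end{Lem}
\begin{proof}
The map $\pr_H$ sends $\C[D]^O$ onto $\C[D_H]^O$ and $V(D)$ onto $V(D_H)$. This proves (1).

Let $\Pi$ be the orthogonal projection onto the image of $\pr_H^*$. Then $\Pi u_t$ is the restriction of $u_t$ to $H^\perp$. Since $\Pi$ commutes with $O$, it preserves $V(D)$. Since it commutes with $G$, it acts as $0$ or $1$ on each of $\pi J$, $\pi J'$ and $\pi I_i$, $i\geq1$. So $\Pi u_t\in\{0,u_t\}$ for $t\notin C_0$. Moreover
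\[\langle\Pi u_0,e_0\rangle=1=\langle u_0,e_0\rangle=h\|\pi v_J\|^2-h'\|\pi v_{J'}\|^2 .\]
The left side is obtained from the right side by omitting the terms killed by $\Pi$, so no nonzero term is killed. Thus $\Pi u_t=u_t$ for $t\in C_0$, and (2) follows.

For (3) we may assume $H=0$. By \eqref{basis}, $V(D)$ is spanned by the vectors $T^jS^{-1}e_0$ and $ST^{pj}S^{-1}e_0$. The former are functions of $q(x)$. The latter are Fourier transforms of functions invariant under translation by $P_p$, so they vanish at regular elements. Hence $V(D)$ does not separate regular elements of the same norm.
\end{proof}

\begin{Lem}\label{Suf}
The pair $(D,O)$ is good in each of the following cases.

(1) All elements outside some $O$-stable subgroup $P$ are rigid, and either $H=P^\perp$ is not isotropic or $(D_H,O)$ is good.

(2) We have $pD=0$, and regular elements of the same norm are conjugate.
\end{Lem}
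\begin{proof}
(1) Let $W$ be the orthogonal complement of $V(D)$ in $\C[D]^O$. Its elements are orthogonal to all $u_t$, so they vanish at rigid elements and are supported on $P$. As $SW=W$, they are invariant under translation by $H$. Suppose that $\xi\in W$ and $\xi(x)\neq0$. The invariance of $\xi$ and $T\xi$ gives $q(x+y)=q(x)$ for $y\in H$. Since $(x,y)=0$, the group $H$ is isotropic. Then $\xi=\pr_H^*\xi'$ with a nonzero $\xi'\in\C[D_H]^O$ orthogonal to $V(D_H)$, a contradiction.

(2) The space $V(D)$ contains $e_0$ and all $u_t$. For $p=2$ it also contains $U^2e_0=e_{\kappa_1}$. So it contains the characteristic function of each orbit.
\end{proof}

The next lemma is a variant of Kneser's theorem \cite[\S4]{Kn}.

\begin{Lem}\label{Witt}
Let $q(x)=q(y)$ and $n(x-y)=0$, where $n>1$. Assume one of the following:

(i) $n=p^j$, and $x_j,y_j$ are ordinary;

(ii) $p=2$, $n=2^{j-1}$, and $x_j,y_j$ are primitive.

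\noindent Then $x$ and $y$ are conjugate under $\Aut(D)$.
\end{Lem}
\begin{proof}
Identify $\frac1n\Z/\Z$ with $\Z/n\Z$. Each of the maps $(x,\cdot)$ and $(y,\cdot)$ takes a unit value on $P_n$. In case (i) this is seen on the vectors $z\in L_j$ with $z\cdot z\in2\Z_p$, and in case (ii) on $2L_j$. A group is not the union of two proper subgroups, so both maps take unit values at some $z''\in P_n$.

Put $z'=x-y$. Then $q(z')=(x,z')$, so $z'\in P_n$. If $q(z')$ is a unit, the reflection $z\mapsto z-q(z')^{-1}(z,z')z'$ sends $x$ to $y$. Otherwise the matrix
\[M=\begin{pmatrix}q(z')&(x,z'')\\-(y,z'')&q(z'')\end{pmatrix}\]
is invertible. For $z\in D$, define the row vector $c=(c',c'')$ by $cM=((z,z'),(z,z''))$, and put $\lambda(z)=c'z'+c''z''$. The off-diagonal entries of $M$ add up to $(z',z'')$, so $q(\lambda(z))=cMc^{\mathrm t}=(z,\lambda(z))$. Hence the additive map $z\mapsto z-\lambda(z)$ preserves $q$ and is an automorphism. It sends $x$ to $y$, because $\lambda(x)=z'$.
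\end{proof}

For $b\geq2$ we consider the condition
\begin{equation}\label{top}
\begin{gathered}
L_b\text{ is anisotropic, and if }p=2,\\
\text{then }L_b\text{ has rank one or }L_{b-1}\text{ is even}.
\end{gathered}
\end{equation}

\begin{Lem}\label{Top}
Let $b\geq2$. If \eqref{top} holds, then all elements of order $p^b$ are rigid. If $D$ is good and $p^b\neq4$, then \eqref{top} holds.
\end{Lem}
\begin{proof}
We have $2p^bq(x)\equiv x_b\cdot x_b$ modulo $p$, and modulo $4$ if $p=2$ and $L_{b-1}$ is even. Under \eqref{top}, the norm therefore decides whether $x_b$ is imprimitive, ordinary, or primitive and characteristic. Lemma \ref{Witt}(i) applies in the second case and Lemma \ref{Witt}(ii) in the third.

Now let $p^b\neq4$, so that $H=p^{b-1}D$ is isotropic, and suppose that \eqref{top} fails. For odd $p$, Hensel's lemma gives an isotropic element of order $p^b$. For $p=2$ there is an $x$ of order $2^b$ with $2^{b+1}q(x)\equiv0\pmod4$; here we use that an anisotropic lattice of rank at least two represents $2$ modulo $4$. By changing $x_b$ we can arrange that $q(x)=0$, or that $q(x)=q(2y)$ for some $y\in L_b$ with $y\cdot y$ odd. In all cases Lemma \ref{Nec}(2) shows that $D$ is not good.
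\end{proof}

For $b\geq3$ and $H=p^{b-1}D$, we write
\[\bar D=D_H=Z\oplus(L_b)_{p^{b-2}},\qquad Z=\bigoplus_{j<b}(L_j)_{p^j},\]
where $x\in L_b$ now stands for the class of $px$. On $\bar D$ we use the rescaled norm $\nu=2p^{b-2}q$, which is defined modulo $2p^{b-2}\Z_p$:
\[\nu(z+x)=x\cdot x+p^{-1}z_{b-1}\cdot z_{b-1}+z_{b-2}\cdot z_{b-2}+p\,z_{b-3}\cdot z_{b-3}+\cdots .\]
If $L_b=[a]$, we denote by $\alpha$ the generator of $[a]_{p^b}$ and by $\bar\alpha$ the class of $p\alpha$ in $\bar D$.

\begin{Prop}\label{List}
Below, $X$ is any unimodular lattice and $Y,Y'$ are anisotropic lattices, all possibly zero. The number $n>1$ is any power of $p$, and $a,a_i,c,c'$ are units.

For odd $p$, the good discriminant forms are exactly
\[X_p\oplus Y_{p^2},\qquad Y_n\oplus Y'_{pn},\qquad\text{and, for $p=3$,}\quad[-a]_3\oplus Y_9\oplus[a]_{27}.\]

For $p=2$, they are exactly the following.
\begin{enumerate}
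\item $X_2$ and $X_2\oplus[a]_4$; and, for even $X$, the forms $X_2\oplus Y_4$, $X_2\oplus[a]_8$ and $X_2\oplus[c]_4\oplus[a]_8$.
\item $Y_n$, \ $E_n\oplus E_{2n}$, \ $[c]_n\oplus[a]_{2n}$, \ $[a]_n\oplus E_{4n}$, \ $E_n\oplus[a]_{4n}$ and $[c]_n\oplus[a]_{8n}$.
\item $[-a]_2\oplus[a]_{32}$; and $Y_2\oplus Y'_8$, where the unordered pair $\{Y,Y'\}$ is $\{[a],[c]\}$, $\{[a],[c,c']\}$ or $\{E,[c,c']\}$, with $c\equiv c'\equiv-a\pmod4$.
\item $[-a]_4\oplus[a]_m$ for $m=4,16,64$; and $[a_1,a_2,a_3,a_4]_4$, where the $a_i$ are congruent modulo $4$ and their sum is divisible by $8$.
\item $[c,c']_4\oplus[a]_m$ for $m=2,8,32$, and $[a]_2\oplus[c,c']_{16}$, all subject to $c+c'+2a\equiv0\pmod8$.
\item $Y_2\oplus[a]_{16}$, \ $E_2\oplus E_4\oplus[a]_{16}$ and $E_2\oplus[c]_8\oplus[a]_{16}$.
\end{enumerate}
\end{Prop}

\begin{proof}[Proof that every good form is listed]
Let $D$ be good. The case $b=1$ is clear, and for odd $p$ the case $b=2$ follows from Lemma \ref{Top}. For $b\geq3$, both \eqref{top} and the goodness of $\bar D$ are known. The image of $pD$ in $\bar D$ is stable under $\Aut(D)$, so Lemma \ref{Nec}(3) gives
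\begin{equation}\label{sep}
\begin{gathered}
\nu(z+x)\neq\nu(z'+x')\\
\text{if $z+x$ and $z'+x'$ are regular, $z\in pZ$ and $z'\notin pZ$.}
\end{gathered}
\end{equation}

\emph{Case 1: $p$ odd, $b\geq3$.} Take a primitive $x\in L_b$ and put $a=x\cdot x$. If $z\in L_j$ is primitive and $j\leq b-3$, then $\nu(z+x)=\nu(ux)$ for a unit $u$, contrary to \eqref{sep}. So $L_j=0$ for $j\leq b-3$, and we are done if $L_{b-2}=0$.

Otherwise take $z\in L_{b-2}$ with $c=z\cdot z$ a unit. The congruence $as^2+ct^2\equiv a\pmod p$ has $p-\left(\frac{-ac}p\right)$ solutions. By \eqref{sep} and Hensel's lemma, it has only the two with $t\equiv0$. Hence $p=3$ and $c\equiv-a\pmod 3$. This holds for all choices of $x$ and $z$, so $L_b$ and $L_{b-2}$ have rank one. If $b\geq4$, passing to $\bar D$ once or twice gives a good form with top component $[-a,a]_{p^{b-2}}$, contrary to Lemma \ref{Top}. So $b=3$.

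\emph{Case 2: $p=2$, $b=2$.} The isotropic elements of $2D$ form a stable subgroup $H$, and $H^\perp$ consists of the $x$ with $x_2$ not ordinary. By Lemma \ref{Nec}(2) and Hensel's lemma, no ordinary $x\in L_2$ has $x\cdot x\equiv0\pmod4$. If $L_1$ is odd, no ordinary $x\in L_2$ even has $x\cdot x\equiv0\pmod2$. So if $L_2$ is even, then $L_2=E$ and $L_1$ is even.

Let $L_2=[a_1,\dots,a_r]$. If $r\geq3$, the sum of two basis vectors is ordinary, so $L_1$ is even and the $a_i$ are congruent modulo $4$. Considering the sum of four basis vectors then shows that $r\leq4$. Thus $D$ is in (1) if $r$ is odd.

Let $r$ be even, and let $\delta$ be twice a basis vector of $L_2$. Then $D_H=(L_1)_2\oplus\langle\kappa_2,\delta\rangle$, where the second summand has order $4$, and
\[q(\delta)=(\delta,\kappa_2)=\tfrac12,\qquad q(\kappa_2)=q(\kappa_2+\delta)=\tfrac18\textstyle\sum a_i .\]
The class of $\delta$ generates the image of $2D$, so it is fixed by $\Aut(D)$.

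Suppose that $4\mid\sum a_i$. Then all elements with a nonzero component in the second summand are regular. By Lemma \ref{Nec}(3), $\delta$ is the only one of them with norm $\frac12$. Hence $8\mid\sum a_i$. Also no nonzero $z\in(L_1)_2$ has norm $0$ or $\frac12$, as one sees from $z+\delta$ and $z+\kappa_2$. So $L_1$ has rank at most one, and $D$ is in (4) or, by \eqref{fusion}, in (5).

Suppose that $\sum a_i\equiv2\pmod4$. Then $r=2$. If $L_1$ is even, $D$ is in (1). If $L_1$ is odd, \eqref{fusion} reduces us to the previous paragraph, and we get $L_1=[a]$ with $8\mid a_1+a_2+2a$.

\emph{Case 3: $p=2$, $b\geq3$, and $L_b$ has rank at least two.} Here $L_{b-1}$ is even, so $\nu$ is integral. The values of $\nu$ on ordinary $x\in L_b$ fill a set $\Sigma$ of classes modulo $4$. It is $\{a,2\}$, $\{a\}$ or $\{2\}$ for $L_b=[a,a',a'']$, $[a,a']$ or $E$, respectively. For ordinary $x$, every element $z+x$ is regular. Let $z\in Z\setminus2Z$. By \eqref{sep}, no regular element with $Z$-component $z$ has its value in $\Sigma$. In particular $\nu(z)\not\equiv0\pmod4$.

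Let $L_b=[a,a',a'']$. If $\nu(z)$ is odd, adding a suitable ordinary vector gives a value in $\Sigma$. If $\nu(z)\equiv2\pmod 4$, then $z$ and $z+\kappa_b$ both have values in $\Sigma$, and one of them is regular. Hence $Z=0$.

Let $L_b=[a,a']$. If $\nu(z)$ is odd, then $z$ or $z+\kappa_b$ has its value in $\Sigma$ and so is not regular. For $b\geq4$, all non-regular elements have even $\nu$. Therefore $b=3$, $z\equiv\kappa_1\pmod{2Z}$ and $\nu(z)\equiv-a\pmod4$. This holds for every $z$ with $\nu(z)$ odd, so $Z=[-a]_2$ and $D$ is in (3).

If no $\nu(z)$ is odd, then $\nu\equiv2\pmod4$ on $Z\setminus2Z$. So $Z$ is $0$, $E_{2^{b-2}}$ or $[c]_{2^{b-3}}$. In the second case $E\oplus L_b$ has an ordinary vector $x$ with $4\mid x\cdot x$. Lemma \ref{Top} and Case 2, applied to $\bar D$, then give $b=3$, and $D$ is in (3). In the third case they give $b=4$ and $8\mid a+a'+2c$, and $D$ is in (5).

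Let $L_b=E$. If $\nu$ is odd on $Z\setminus2Z$, then $Z$ is $0$, $[c]_{2^{b-2}}$ or $E_{2^{b-1}}$, and $D$ is in (2). Otherwise the only nonzero class of $Z/2Z$ with even $\nu$ is that of $\kappa_1$, and $\nu(\kappa_1)=2^{b-3}\kappa_1\cdot\kappa_1\equiv2\pmod4$. So $b\leq4$. If $b=3$, this forces $L_2=0$ and $L_1=[c,c']$ with $c\equiv c'\pmod4$, and $D$ is in (3). If $b=4$, then $L_1=[c]$, and the rest of $Z$ is $0$, $[c']_4$ or $E_8$. Then $\bar D$ is one of
\[[c]_2\oplus E_4,\qquad[c]_2\oplus(E\oplus[c'])_4,\qquad[c]_2\oplus E_4\oplus E_8 ,\]
all of which have already been excluded.

\emph{Case 4: $p=2$, $b=3$, $L_3=[a]$.} Apply Case 2 to $\bar D=(L_1\oplus[a])_2\oplus(L_2)_4$. If $L_2$ has rank at least two, then $L_1=0$ and $L_2=[c,c']$ with $c+c'\equiv0$ or $-2a\pmod8$. By \eqref{fusion}, $D$ is then in (5). So let $L_2$ have rank at most one. If $L_1$ is even, $D$ is in (1).

If $L_1$ is odd, then all elements of $\bar\alpha+2Z$ and all nonzero elements of $(L_1)_2$ are regular in $\bar D$. If $L_2\neq0$, then $\nu$ takes both odd values modulo $4$ on $\bar\alpha+2Z$, contrary to \eqref{sep}. So $L_2=0$. By \eqref{sep} again, $L_1$ does not represent $a$ modulo $4$. Hence $D$ is in (3).

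\emph{Case 5: $p=2$, $b\geq4$, $L_b=[a]$.} For odd $u$ the elements $z+u\bar\alpha$ are regular, and $\nu(u\bar\alpha)$ takes all values congruent to $a$ modulo $8$. An element $z$ with $\nu(z)$ odd is also regular. Compare $z+\bar\alpha$ with $2z'+u\bar\alpha$, and compare $z$ with $u\bar\alpha$ and $2z+u\bar\alpha$. Then \eqref{sep} gives
\begin{equation}\label{sep2}
\nu(z)\not\equiv\nu(2z')\pmod8,\qquad\nu(z)\not\equiv a\pmod4
\end{equation}
for all $z\in Z\setminus2Z$ and $z'\in Z$.

(a) Suppose that $L_{b-1}\neq0$. Lemma \ref{Top}, applied to $\bar D$, gives $L_{b-1}=[c]$. Write $Z=Z'\oplus\langle\beta\rangle$, where $\beta$ generates $[c]_{2^{b-1}}$, so that $\nu(2\beta)=2c$. Let $z\in Z'\setminus2Z'$. Applying \eqref{sep2} to $z$ and $z+2\beta$ gives $\nu(z)\equiv4\pmod8$. In particular $L_{b-2}=0$. If $b=4$, then $L_1$ is $0$ or $E$. If $b\geq5$, the same argument for $\bar D$ gives $\nu(z)/2\equiv4\pmod8$, so $Z'=0$. Thus $D$ is in (2) or (6).

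(b) Suppose that $L_{b-1}=0$ and $L_{b-2}\neq0$. The top lattice of $\bar D$ is $L_{b-2}\oplus[a]$, and we apply Lemma \ref{Top} or Case 2 to it.

If $L_{b-2}$ is odd, its diagonal entries are congruent to $-a$ modulo $4$ by \eqref{sep2}. This forces $b=4$ and $L_2=[c]$ with $c\equiv-a\pmod8$, and $L_1$ has rank at most one. If $L_1\neq0$, the sum of the generators of $L_1$ and $L_2$ violates \eqref{sep2}. So $D$ is in (4).

If $L_{b-2}$ is even, the top lattice has odd rank and hence is anisotropic. So $L_{b-2}=E$. For $b\geq5$, Case 3 shows that $\bar D$ has no other component. For $b=4$, the lattice $L_1$ is even by Case 2 and anisotropic by \eqref{sep2}. So $D$ is in (2) or (6).

(c) Suppose that $L_{b-1}=L_{b-2}=0$. By \eqref{sep2}, $L_{b-3}$ is anisotropic, $L_{b-4}$ has rank at most one, and all lower $L_j$ vanish. If $b=4$ or $Z=0$, then $D$ is in (6) or (2). Otherwise $\bar D$ falls under Case 4, (a) or (b), which leave four possibilities:
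\begin{itemize}
\item $Z=[c]_{2^{b-3}}$;
\item $b=5$ and $Z=[-a]_2$;
\item $b=6$ and $Z=[-a]_4$;
\item $b=5$ and $Z=[c,c']_4$ with $8\mid c+c'+2a$.
\end{itemize}
These are in (2), (3), (4) and (5), respectively.
\end{proof}

\begin{proof}[Proof that every listed form is good]
We say that a form \emph{reduces} to $D_H$ when Lemma \ref{Suf}(1) is used. The acting group is not changed in a reduction.

\emph{Step 1: the forms $Y_n\oplus Y'_{pn}$ for odd $p$, and the forms in (2).} Give $\Lambda=\bigoplus L_j$ the quadratic form $Q(x)=\sum x_j\cdot x_j/2p^j$. Then $D=\Lambda/\Lambda^*$, where $\Lambda^*$ is the dual lattice. We claim that $\Lambda\otimes\Q_p$ is anisotropic and that its full orthogonal group $O$ preserves $\Lambda$.

Except for the last two forms in (2), the valuation of $Q$ takes at most two consecutive values on primitive vectors. So $\Lambda$ is the set of all vectors on which this valuation is at least some fixed number, and the claim follows. The lattice for $E_n\oplus[a]_{4n}$ is similar to the dual of that for $[a]_n\oplus E_{4n}$. For $[c]_n\oplus[a]_{8n}$, the form $Q$ is a multiple of $ax^2+8cy^2$, and $\Lambda$ is spanned by the vectors in $\Q_p^2$ with $ax^2+8cy^2\in a+8\Z_2$. This proves the claim.

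We show by induction on $|D|$ that $(D,O)$ is good for every $\Lambda$ with these two properties. Let $x\in\Lambda$ be regular in $D$. There is a $y\in\Lambda$ with $py\in\Lambda^*$, $pQ(y)\in\Z_p$ and $p(x,y)\in\Z_p^\times$. By Hensel's lemma, $Q(x+tpy)$ runs through $Q(x)+\Z_p$ as $t$ runs through $\Z_p$. So $x$ is rigid, by Witt's theorem over $\Q_p$. If $pD=0$, we apply Lemma \ref{Suf}(2). Otherwise $P_p\neq0$, and we apply Lemma \ref{Suf}(1) to $P=P_p^\perp$. The preimage of $P$ in $\Lambda$ is again $O$-stable, so the induction goes through.

By Lemma \ref{Nec}(3), it follows that $\Aut(Y_n)$ is transitive on the regular elements of each norm in any quotient $(Y_n)_H$ by a stable $H$. If this quotient is anisotropic and killed by $p$, the word ``regular'' can be dropped, because a non-regular element is then the only one of its norm.

\emph{Step 2: the other forms for odd $p$.} For every $p$, the form $X_p$ is good by Lemmas \ref{Witt}(i) and \ref{Suf}(2). By Lemma \ref{Top}, $X_p\oplus Y_{p^2}$ reduces to $X_p$. Likewise $[-a]_3\oplus Y_9\oplus[a]_{27}$ reduces to $[-a,a]_3\oplus Y_9$. The elements of order $9$ in this quotient are recognized by their norms. They are rigid by Lemma \ref{Witt}(i), applied in $D$ with $n=9$. So we reduce to $[-a,a]_3$, where the sign changes satisfy Lemma \ref{Suf}(2).

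\emph{Step 3: four kinds of good pairs for $p=2$.}

(A) Let $\{Y,Y'\}$ be as in (3). Let a product of two groups act on $Y_2\oplus Y'_2$, each transitive on the elements of each norm in its summand. On regular elements, the pairs of values of $4q$ are, in the three cases,
\begin{gather*}
(a,0),\ (0,-a);\qquad(a,0),\ (0,-a),\ (0,2),\ (a,-a);\\
(2,0),\ (0,c),\ (2,c),\ (2,2).
\end{gather*}
In each case their sums are distinct modulo $4$, so Lemma \ref{Suf}(2) applies.

(B) Consider $[-a,a]_4$ with the group of sign changes, or the form of rank four in (4) with its full automorphism group. The ordinary elements are those with $8q\not\equiv0\pmod4$, and they are rigid. For the first form this holds because they form four orbits, with $8q=\pm a,\pm3a$. For the second it follows from Lemma \ref{Witt}(i). We reduce to the group $\langle\kappa_2,\delta\rangle$ of Case 2. Its nonzero elements $\kappa_2,\kappa_2+\delta,\delta$ have norms $0,0,\frac12$, and a sign change swaps the first two. So Lemma \ref{Suf}(2) applies.

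(C) Consider $[a]_2\oplus[c,c']_4$ as in (5), with $\Aut([c,c']_4)$ or $\Aut([c,c']_{16})$ acting on the second summand. If $8q(x)$ is odd, then $x_2$ is ordinary and $8q(x)\equiv2ax_1+c\pmod4$. So the norm determines $x_1$ and $q(x_2)$, and $x$ is rigid by the end of Step 1. We reduce to $[a]_2\oplus[-a,-a]_2$, where (A) applies, again by the end of Step 1.

(D) Let $Z_0$ be $Y_2$ with the group $\Aut(Y_2)$, or $E_2\oplus[c]_2$ with the group $\Aut(E_2)$. All its elements are rigid. Let $\pm1$ act on $[a]_4$. Then the elements of order $4$ in $Z_0\oplus[a]_4$ are rigid. The remaining elements form a subgroup $P$, and $P^\perp$ contains an element of norm $\frac12$. So Lemma \ref{Suf}(1) applies.

\emph{Step 4: forms that need at most one reduction.} For the forms in (1) with $b=2$, the elements of order $4$ are rigid by Lemma \ref{Top}. Either $2D$ is not isotropic, or $D$ reduces to $X_2$. The forms in (4) and (5) with $b=2$ are covered by (B) and (C).

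All remaining forms have $b\geq3$ and satisfy \eqref{top}, so they reduce to $\bar D$. For $X_2\oplus[a]_8$ with $X$ even, the regular elements of $\bar D$ are the $z+u\bar\alpha$ with $z\neq0$. The norm determines $u$ and $q(z)$, so Lemma \ref{Suf}(2) applies. For $Y_2\oplus Y_8'$ we use (A), and for $[-a]_4\oplus[a]_{16}$ we use (B). For $[c,c']_4\oplus[a]_8$ and $[a]_2\oplus[c,c']_{16}$ we use (C), and for $Y_2\oplus[a]_{16}$ we use (D).

\emph{Step 5: forms that need a second reduction.} Let $D=X_2\oplus[c]_m\oplus[a]_{2m}$, where $m=4$ and $X$ is even, or $m=8$ and $X=E$. Let $\beta$ generate $[c]_m$. An element of $\bar D$ is represented by $x=z+u\beta+2u'\alpha$, and $2mq(x)\equiv cu^2+2au'^2\pmod4$. So the norm determines $u$ and $u'$ modulo $2$. By Lemma \ref{Witt}(ii) with $n=m/2$, the elements with $u$ odd are rigid in $\bar D$. For $m=4$ we are done, since $2\beta$ is not isotropic. For $m=8$ we reduce to (D).

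Let $D=E_2\oplus E_4\oplus[a]_{16}$. For $x=z_1+z_2+2u\alpha$ we have $8q(x)\equiv z_2\cdot z_2+au^2\pmod4$. So the norm determines $u$ modulo $2$ and decides whether $z_2$ is primitive. By Lemma \ref{Witt}(i) with $n=4$, the elements with $z_2$ primitive are rigid in $\bar D$. We reduce to $E_2\oplus[a]_4$, and (D) applies.

Finally let $D=Z\oplus[a]_m$ be one of
\[[-a]_2\oplus[a]_{32},\qquad[-a]_4\oplus[a]_{64},\qquad[c,c']_4\oplus[a]_{32}.\]
We claim that the elements $z+u\bar\alpha$ with $u$ odd are rigid in $\bar D$. They are the elements for which $\nu=\nu(z)+au^2$ is odd. We have $\nu(z)\equiv0$, $4$ or $\pm2\pmod8$ according as $z$ is imprimitive, primitive and characteristic, or ordinary. So two such elements of the same norm are of the same type.

For the first type, they are the classes of $2x$ and $2y$, where $x,y\in D$ have order $m$ and $4q(x)=4q(y)$. Multiplying $x$ by $1+tm/4$ does not change the class of $2x$, and it changes $q(x)$ by $t/4$ times a fixed odd number. So we may assume that $q(x)=q(y)$, and Lemma \ref{Top} applies.

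For the second type, sign changes make the $Z$-components equal. The norm then determines $u^2$ modulo $m/2$, and hence $\pm u$ modulo $m/4$.

The third type occurs only for the third form. A sign change makes the two values of $u$ congruent modulo $4$, and then Lemma \ref{Witt}(i) applies with $n=4$.

This proves the claim. We reduce to $Z\oplus[a]_{m/16}$, where (A), (B) or (C) applies, respectively.
\end{proof}

\begin{Thm}\label{Main}
Let $D$ be any discriminant form, of level $N$ and signature $\sigma$, and let $2k\equiv\sigma\pmod4$. Consider
\[\phi:\Ainv\longrightarrow A^\epsilon(N,k,\chi_D').\]

(1) The image of $\phi$ is $A^D(N,k,\chi_D')$. The map is surjective if and only if no prime is exceptional for $D$.

(2) The map is injective if and only if every $D_p$ occurs in Proposition \ref{List}. In that case $\phi$ and $\psi$ are inverse isomorphisms between $\Ainv$ and $A^D(N,k,\chi_D')$, and they preserve holomorphic forms and cusp forms.

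(3) If $F\in\Ainv$, $\phi(F)=\sum_na(n)e(n\tau)$, and $\Aut(D)$ is transitive on the elements of norm $q(x)$, then
\[F_x(\tau)=\frac1{r(q(x))}\sum_{n\equiv Nq(x)\bmod N}a(n)e(n\tau/N).\]
\end{Thm}
\begin{proof}
Part (1) is Theorem \ref{Image}. By the proof of that theorem, the kernel of $\phi$ is $\mathcal A(k,W)$, where $W$ is the orthogonal complement of $V(D)$ in $\C[D]^{\Aut(D)}$. By Lemma \ref{Induced}(2), the kernel vanishes if and only if $W=0$. We have
\[V(D)=\bigotimes_pV(D_p),\qquad\C[D]^{\Aut(D)}=\bigotimes_p\C[D_p]^{\Aut(D_p)},\]
where the first equality follows from the existence of the elements $M^{(p)}$. So $W=0$ if and only if every $D_p$ is good. Now (2) follows from Proposition \ref{List} and Theorem \ref{Image}. Part (3) follows by comparing coefficients in the definition of $\phi$.
\end{proof}

\section{An Example}

\noindent
Let $d_0$ be the discriminant of a quadratic field, real or imaginary, and let $\mathcal O$ be its order of conductor $\ell$. Let $D$ be the discriminant form of $\mathcal O$ with the norm form. Its level is $N=\ell^2|d_0|$. The weight $k$ is even for $d_0>0$ and odd for $d_0<0$. The case $d_0>0$, $\ell=1$ is the isomorphism of \cite{Z1}.

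\begin{Prop}
The map $\phi:\Ainv\to A^\epsilon(N,k,\chi_D)$ is surjective for every $\ell$. It is an isomorphism if and only if one of the following holds:
\begin{itemize}
\item $d_0$ is odd and $16\nmid\ell$;
\item $d_0\equiv4\pmod8$ and $2\nmid\ell$;
\item $8\mid d_0$ and $4\nmid\ell$.
\end{itemize}
\end{Prop}
\begin{proof}
The anisotropic kernel of $D$ is the discriminant form of the maximal order. Its nontrivial components have the form $[a]_p$, $[1,1]_2$ or $[1]_2\oplus[a]_4$, so no prime is exceptional.

For odd $p$ the group $D_p$ is cyclic, hence good. If $N$ is odd, then $D_2=0$. Otherwise write $\ell^2d_0/4=2^jm$ with $m$ odd. Then $D_2=[1]_2\oplus[-m]_{2^{j+1}}$. By Proposition \ref{List} and Cases 4 and 5 of its proof, this form is good if and only if $j\in\{0,1,3\}$, or $j\in\{2,4\}$ and $m\equiv1\pmod4$.

Let $2^s$ be the exact power of $2$ dividing $\ell$. For odd $d_0$ we have $j=2s-2$ and $m\equiv1\pmod4$. For $d_0\equiv4\pmod8$ we have $j=2s$ and $m\equiv3\pmod4$. For $8\mid d_0$ we have $j=2s+1$. The proposition now follows from Theorem \ref{Main}.
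\end{proof}

In $\Q(\sqrt3)$, for instance, the isomorphism of level $12$ considered in \cite{Z1} extends to level $12\ell^2$ exactly when $\ell$ is odd. The order $\Z[2\sqrt3]$, of discriminant $48$, is the real quadratic order of smallest discriminant for which it fails.

\end{document}
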